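\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\lv}{\mathbf{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sgn}{\operatorname{sgn}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Sharp Estimates in Weakly Nonlinear Geometric Optics]{Sharp Error Estimates in Weakly Nonlinear Geometric Optics for Systems of Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the $L^1$-distance between an entropy solution of a hyperbolic system of conservation laws and its geometric optics expansion. For data $U^0+\eps U^1$ with $U^1\in BV\cap L^1$, we prove that the error is $O(\eps^2)$ uniformly in time. Neither compact support nor genuine nonlinearity or linear degeneracy is required, and eigenvalues of constant multiplicity are allowed whenever the standard Riemann semigroup exists. This is a case of one estimate that holds for all small $BV$ data and all times. We also characterize the systems for which the classical Burgers expansion is uniformly valid. For $2\times2$ systems we remove the $BV$ assumption: a uniform estimate holds for every entropy solution of small amplitude with integrable data. Finally, we show that the estimates are optimal, and that the $BV$ assumption cannot be removed for $3\times 3$ systems, even when there is a convex entropy.
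\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{sys}
\partial_tU+\partial_xF(U)=0,\qquad U|_{t=0}=U^0+\bar U(x),\qquad U\in\R^n,
\end{equation}
where $U^0$ is a constant state and $\bar U$ is small, typically $\bar U=\eps U^1$. Near $U^0$, the flux $F$ is smooth and $\nabla F$ is diagonalizable, with distinct real eigenvalues $\lambda_1<\dots<\lambda_N$ of constant multiplicities. We write $\lambda_k^0=\lambda_k(U^0)$, and $P_k$ for the spectral projection of $\nabla F(U^0)$ onto the corresponding eigenspace $H_k$. If $\lambda_k$ is simple, $\rr_k$ and $\lv_k$ are right and left eigenvectors with $\lv_k\cdot\rr_k=1$, their values at $U^0$ are $\rr_k^0$ and $\lv_k^0$, and we identify $s\in\R$ with $s\rr_k^0\in H_k$. Examples are the Euler equations and the equations of elasticity
\begin{equation}\label{elast}
\partial_tv-\partial_xu=0,\qquad \partial_tu-\partial_x(v+v^3)=0,
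\end{equation}
whose fields are neither genuinely nonlinear nor linearly degenerate near $v=0$.

For $\bar U=\eps U^1$, the classical expansion of weakly nonlinear geometric optics is
\begin{equation}\label{UB}
U_B^\eps=U^0+\eps\sum_k\sigma^{(k)}(\eps t,x-\lambda_k^0t),\qquad \sigma^{(k)}|_{\tau=0}=P_kU^1.
\end{equation}
Here $\partial_\tau\sigma^{(k)}+\frac{c_k}{2}\partial_y(\sigma^{(k)})^2=0$ with $c_k=\nabla\lambda_k(U^0)\cdot\rr_k^0$ if $\lambda_k$ is simple, and $\partial_\tau\sigma^{(k)}=0$ otherwise. Chen-Xiang-Zhang \cite{CXZ} proved that the $L^1$-error of \eqref{UB} is $O(\eps^2)$ for all time, provided that $U^1\in BV$ has compact support and each field is genuinely nonlinear or linearly degenerate. For $U^1\in BV\cap L^1$ they obtained $O(\eps^2t)$, and $o(\eps)$ for $t\le T/\eps$.

To treat arbitrary fields we use the following form of the expansion. If $\lambda_k$ is simple, fix any smooth parametrization $R_k(s)$ of the integral curve of $\rr_k$ with $R_k(0)=U^0$ and $R_k'(0)=\rr_k^0$, and set
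\[
f_k(s)=\int_0^s\lambda_k(R_k(s'))\,ds'.
\]
If $\lambda_k$ is multiple, set $f_k(v)=\lambda_k^0v$ for $v\in H_k$. Using the entropy solutions of the decoupled equations, define
\begin{equation}\label{Uw}
U_w=U^0+\sum_ku_k,\qquad \partial_tu_k+\partial_xf_k(u_k)=0,\qquad u_k|_{t=0}=P_k\bar U.
\end{equation}
Suppose that $\lambda_k(R_k(s))-\lambda_k^0=cs^p(1+h(s))$ with $c\neq0$, $p\ge1$, and $h(0)=0$. Taking $s(1+h(s))^{1/p}$ as the new parameter, we obtain exactly
\begin{equation}\label{power}
u_k=\eps\sigma^{(k)}(\eps^pt,x-\lambda_k^0t),\qquad \partial_\tau\sigma^{(k)}+\frac{c}{p+1}\partial_y(\sigma^{(k)})^{p+1}=0 .
\end{equation}
Thus $p=1$ gives the Burgers profile in \eqref{UB}, while \eqref{elast} has $p=2$.

As in \cite{CXZ}, the $BV$ solutions considered are the trajectories of a \emph{standard Riemann semigroup} (SRS). Fix disjoint compact intervals $J_k$ centered at $\lambda_k^0$. By an SRS we mean a semigroup $S_t$ whose domain contains all $V$ with $\|V-U^0\|_{L^\infty}+TV(V)$ small, and which has the following properties for some constants $L$ and $\hat\lambda$.
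\begin{itemize}
\item[(S1)] The trajectories are weak solutions, $L^1$-Lipschitz in time, and $TV(S_tV)\le L\,TV(V)$.
\item[(S2)] $\|S_tV-S_t\tilde V\|_{L^1(a,b)}\le L\|V-\tilde V\|_{L^1(a-\hat\lambda t,\,b+\hat\lambda t)}$ for all $a<b$.
\item[(S3)] If $V$ is piecewise constant with finitely many jumps, then for small $t$ the function $S_tV$ is obtained by patching self-similar Riemann solutions $W(x/t)$. On $J_k$, the function $\lv_k^0\cdot W$ is monotone if $\lambda_k$ is simple, and $W$ is constant apart from at most one jump if $\lambda_k$ is multiple.
\end{itemize}
An SRS exists for \emph{every} strictly hyperbolic system \cite{BB}, and for the systems with constant multiplicities considered in \cite{CXZ}, by \cite{KY}; see \S\ref{s21}. For the remaining systems we know of no published construction, and there its existence is a hypothesis.

We measure the data by
\[
\omega(h)=\sup_{|y|\le h}\|\bar U(\cdot+y)-\bar U\|_{L^1},\qquad M(t)=\sup_{x\in\R}\int_x^{x+t}|\bar U(y)|\,dy .
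\]

\begin{thm}[Main Theorem]\label{T1}
Assume that \eqref{sys} generates an SRS, as is the case if it is strictly hyperbolic. There exist $\delta,C>0$ such that, whenever $\|\bar U\|_{L^\infty}+TV(\bar U)\le\delta$, the solution $U(t)=S_t(U^0+\bar U)$ satisfies
\begin{equation}\label{main}
\|U(t)-U_w(t)\|_{L^1}\le C\,\omega(M(t))\le C\,TV(\bar U)\,M(t)\qquad\mbox{for all } t\ge0.
\end{equation}
In particular, if $\bar U=\eps U^1$ with $U^1\in BV\cap L^1$ and $\eps$ small, then
\begin{equation}\label{unif}
\sup_{t\ge0}\|U(t)-U_w(t)\|_{L^1}\le C\,TV(U^1)\,\|U^1\|_{L^1}\,\eps^2 .
\end{equation}
\end{thm}

Estimate \eqref{main} also applies to non-integrable data. It gives $O(\eps^2t^{1-1/p})$ for $U^1\in BV\cap L^p$. It gives $o(\eps)$ on $[0,T/\eps]$ for every $U^1\in BV$ that vanishes at infinity, since then $M(t)=\eps\, o(t)$. Next we determine when the classical expansion suffices.

\begin{thm}\label{T2}
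Assume that \eqref{sys} generates an SRS, and consider the condition
\begin{itemize}
\item[(B)] for each simple $\lambda_k$, either $c_k\ne0$, or $\lambda_k\circ R_k$ is constant near $s=0$.
\end{itemize}
If {\rm (B)} holds, then \eqref{main} and \eqref{unif} hold with $U_B^\eps$ in place of $U_w$. If {\rm (B)} fails, there is a compactly supported $U^1\in BV$ such that $\sup_t\|U(t)-U_B^\eps(t)\|_{L^1}\ge\eps$ for all small $\eps$.
\end{thm}

The first assertion extends both theorems of \cite{CXZ} for smooth fluxes, and shows that the uniform $O(\eps^2)$ bound needs no compact support.

The proof in \cite{CXZ} waits until the supports of the different families separate, and then uses the decay of the Burgers solutions. Neither step is available here. We keep from \cite{CXZ} the use of Bressan's error formula and the idea of correcting the expansion along the wave curves. Our main observation is that the error created at a scalar front is bounded by \emph{the entropy dissipated at that front}, plus its strength times the local amplitude of the other families. Both quantities are integrable in time for arbitrary fluxes. The second is controlled by a transversal interaction potential of the kind used by Liu-Yang \cite{LY}.

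The middle term of \eqref{main} makes sense without bounded variation, which suggests asking whether that assumption is needed. For two equations it is not. An \emph{entropy solution with values in} $B_\delta=\{|U-U^0|\le\delta\}$ is a measurable map $U:[0,\infty)\times\R\to B_\delta$ such that
\begin{equation}\label{ent}
\mathcal L_\eta(\phi):=\int_0^\infty\!\!\int\big(\eta(U)\partial_t\phi+q(U)\partial_x\phi\big)\,dxdt+\int\eta(U^0+\bar U)\phi(0,x)\,dx\ge0
\end{equation}
for all test functions $\phi\ge0$ and all smooth entropy pairs $(\eta,q)$ with $\eta$ convex on $B_\delta$.

\begin{thm}\label{T3}
Let $n=2$, and let \eqref{sys} be strictly hyperbolic. There exist $\delta,C>0$ such that, if $\bar U\in L^1$ and $|\bar U|\le\delta$, every entropy solution with values in $B_\delta$ satisfies
\begin{equation}\label{main2}
\|U(t)-U_w(t)\|_{L^1}\le C\,\omega\big(\|\bar U\|_{L^1}\big)\qquad\mbox{for a.e. } t\ge0 .
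\end{equation}
\end{thm}

Hence, uniformly in time, the error is $o(\eps)$ for every $U^1\in L^1\cap L^\infty$, and $O(\eps^{1+s})$ if in addition $U^1\in B^s_{1,\infty}$ with $0<s<1$. No semigroup, trace property, or uniqueness is assumed. For genuinely nonlinear systems such solutions exist \cite{GL,BCM}, while their uniqueness is known only under further conditions \cite{BMV,CFK}. Our last theorem shows that these results are optimal.

\begin{thm}\label{T4}
Write $e(t)=\|U(t)-U_w(t)\|_{L^1}$.
\begin{enumerate}
\item[(i)] Assume that an SRS exists and that $P_k\nabla^2F(U^0)(P_i\,\cdot,P_j\,\cdot)\ne0$ for some $(i,j)\ne(k,k)$. Then $\liminf_{\eps\to0}\eps^{-2}\sup_{t\le1}e(t)>0$ for some $U^1\in C_c^\infty$.
\item[(ii)] Consider $\partial_tu+\partial_xu=0$, $\partial_tv+\partial_x(uv)=0$, with $U^0=0$ and $\eps$ small. If $U^1=(\one_{[-1,0]},v^1)$ with $v^1$ bounded and supported in $[0,1]$, then
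\[
e(t)=\eps\,\big\|v^1\big(\cdot-\tfrac{\eps}{1-\eps}\big)-v^1\big\|_{L^1}\qquad\mbox{for all large } t.
\]
If $U^1=(a,\one_{[0,1]})$, where $0\le a\le1$ is nondecreasing on $(-\infty,0)$ and zero on $(0,\infty)$, then
\[
e(t)\ge\min\Big\{\eps,\ \frac{\eps^2}{2}\int_{-t}^0a\,dx\Big\}\qquad\mbox{for all } t.
\]
\item[(iii)] There is a strictly hyperbolic $3\times3$ system with a uniformly convex entropy such that, for all $K,\delta>0$, some global smooth solution with values in $B_\delta$ and $0\ne\bar U\in C_c^\infty$ satisfies $\sup_te(t)\ge K\|\bar U\|_{L^1}$.
\end{enumerate}
\end{thm}

By (i), the order $\eps^2$ cannot be improved for any system with quadratic coupling. By (ii), the modulus $\omega$ and the growth $M(t)$ are both attained, and \eqref{unif} can fail to give even $o(\eps)$ without integrability. Since $\omega\le2\|\bar U\|_{L^1}$, (iii) shows that Theorem \ref{T3} is false for $n=3$.

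The first justification of \eqref{UB} for weak solutions is due to DiPerna-Majda \cite{DM}, who obtained the uniform $O(\eps^2)$ bound for compactly supported data under genuine nonlinearity and strict hyperbolicity. Schochet \cite{Sch} and Cheverry \cite{Che} obtained local $o(\eps)$ errors for oscillatory data with resonances. Such data have infinite total variation on $\R$ and are outside the scope of Theorem \ref{T1}. To our knowledge, \cite{CXZ} contains the strongest earlier time-independent estimate. The proof of Theorem \ref{T3} combines the doubling of variables in the quantitative form of \cite{Kuz,BP} with entropies cut along a Riemann invariant. Entropies of this kind were used by Perthame-Tzavaras \cite{PT}, and recently in \cite{AMT,Tal}. The example in (iii) rests on the resonance of Majda-Rosales \cite{MR}; see \cite{JMR} for a related instability.

\section{Riemann Semigroups and Scalar Front Tracking}

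From now on $U^0=0$, $F(0)=0$, and $A=\nabla F(0)$. We use a Euclidean norm for which the $H_k$ are orthogonal and $|\rr_k^0|=1$. The constants $C,c>0$ and those implied by $O(\cdot)$ depend only on $F$, the curves $R_k$, and the SRS. In particular they do not depend on $\delta$, which is taken small. We enlarge $\hat\lambda$ so that it bounds the speeds in \eqref{Uw}.

\subsection{The semigroup}\label{s21}
For strictly hyperbolic systems, (S1)--(S3) are contained in \cite[Theorem 1 and \S\S13--14]{BB}. Indeed, the $k$-th fan of the Riemann solution constructed there runs monotonically along a curve whose tangent is close to $\rr_k^0$, which gives (S3). By \cite{BDL}, every weak solution that is continuous in $L^1$, stays in the domain of this semigroup, and has Liu-admissible shocks is one of its trajectories.

For constant multiplicities with genuinely nonlinear or linearly degenerate fields, the SRS is that of \cite{KY}; see also \cite[\S2.1 and Lemma 4.1]{CXZ}. It extends to non-integrable data by finite propagation speed. Each of its $k$-waves is a single jump or a centered rarefaction, so (S3) holds.

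For an $L^1$-Lipschitz curve $V(t)$ in the domain we have the error formula \cite[Theorem 2.9]{Br}
\begin{equation}\label{err}
\|S_TV(0)-V(T)\|_{L^1}\le L\int_0^T\liminf_{h\to0+}\frac{\|S_hV(t)-V(t+h)\|_{L^1}}{h}\,dt .
\end{equation}

If $\lambda_k$ is multiple, Boillat's theorem \cite[\S3.3]{Se} states that its eigenspaces are tangent to a foliation and that $\lambda_k$ is constant on each leaf. We parametrize the leaf through $0$ by $R_k(v)$, $v\in H_k$, with $\nabla R_k(0)=\mathrm{id}$. Then, for every $k$, simple or not,
\begin{equation}\label{R}
R_k(v)=v+O(|v|^2),\qquad \nabla F(R_k(v))\nabla R_k(v)=\lambda_k(R_k(v))\nabla R_k(v).
\end{equation}

\subsection{The scalar scheme}\label{s22}
Let $\bar U\in BV\cap L^1$ with $TV(\bar U)\le\delta$, and put $m=\|\bar U\|_{L^1}$. Note that $\|\bar U\|_{L^\infty}\le TV(\bar U)$. Choose compactly supported step functions $u_k^\nu(0)\to P_k\bar U$ in $L^1$, with total variation at most $C\,TV(\bar U)$ and $L^1$-norm at most $Cm$.

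For multiple $\lambda_k$, let $u_k^\nu$ be the translate of $u^\nu_k(0)$ with speed $\lambda_k^0$. For simple $\lambda_k$ we use Dafermos' polygonal scheme \cite{Da}, \cite[Chapter 6]{Br}. The data take values in $2^{-\nu}\mathbb Z$, and $u_k^\nu$ is the exact entropy solution for the piecewise affine interpolant $f_k^\nu$ of $f_k$ on this grid.

These solutions are piecewise constant, with finitely many fronts and interactions. At an interaction, the total strength of the outgoing fronts is at most that of the incoming ones. The $L^1$- and $L^\infty$-norms do not increase, and $u_k^\nu(t)\to u_k(t)$ in $L^1_{loc}$. For large $\nu$, the $k$-fronts have speeds $\lambda_k^0+O(\delta)$, so fronts of different families meet only finitely many times.

A front $\alpha$ has a family $k_\alpha$, a position $x_\alpha(t)$, a speed $\sigma_\alpha$, and left and right values $a_\alpha,b_\alpha$. If $k=k_\alpha$ is simple, set
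\[
g_\alpha(s)=f_k^\nu(s)-f_k^\nu(a_\alpha)-\sigma_\alpha(s-a_\alpha),\qquad d_\alpha=\int_{a_\alpha}^{b_\alpha}g_\alpha(s)\,ds .
\]
The Rankine-Hugoniot and Oleinik conditions say that $g_\alpha(b_\alpha)=0$ and that $(b_\alpha-a_\alpha)g_\alpha\ge0$ between $a_\alpha$ and $b_\alpha$. Hence $d_\alpha\ge0$. For multiple families set $d_\alpha=0$.

\begin{lem}\label{Lscalar}
For all large $\nu$,
\[
\int_0^\infty\sum_\alpha\Big(d_\alpha+|b_\alpha-a_\alpha|\sum_{j\ne k_\alpha}|u_j^\nu(t,x_\alpha(t))|\Big)\,dt\le C\,m\,TV(\bar U).
\]
\end{lem}

\begin{proof}
Let $\lambda_k$ be simple. Integration by parts gives
\[
d_\alpha=\frac{\sigma_\alpha}2(b_\alpha^2-a_\alpha^2)-\int_{a_\alpha}^{b_\alpha}s\,(f_k^\nu)'(s)\,ds .
\]
The last integrals sum to zero over the $k$-fronts. Therefore $\sum_{k_\alpha=k}d_\alpha=-\frac{d}{dt}\int\frac12(u_k^\nu)^2dx$, and the time integral of this is at most $\frac12\|u_k^\nu(0)\|_{L^2}^2\le Cm\,TV(\bar U)$.

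Now let $j>k$ be arbitrary families, and put
\[
\mathcal I(t)=\sum_{k_\alpha=k}|b_\alpha-a_\alpha|\int_{-\infty}^{x_\alpha(t)}|u_j^\nu|\,dx .
\]
We have $\partial_t|u_j^\nu|+\partial_xq_j\le0$ with $q_j=(\lambda_j^0+O(\delta))|u_j^\nu|$. This is Kruzhkov's inequality if $\lambda_j$ is simple, and an identity otherwise. Since $\sigma_\alpha=\lambda_k^0+O(\delta)$, between interactions
\[
\mathcal I'(t)\le-c\sum_{k_\alpha=k}|b_\alpha-a_\alpha|\,|u_j^\nu(t,x_\alpha(t))| .
\]
At interactions $\mathcal I$ does not increase, and $0\le\mathcal I\le Cm\,TV(\bar U)$. Integrating in time gives the bound. For $j<k$, use $\int_{x_\alpha}^\infty$ in the definition of $\mathcal I$.
\end{proof}

\section{Comparison of the Riemann Solutions}

Fix a $k$-front and drop the index $\alpha$. Let $Z\in\R^n$ with $|Z|\le C\delta$; it will represent the other families. Set
\[
\Gamma(s)=R_k(s)+Z,\qquad V_-=\Gamma(a),\qquad V_+=\Gamma(b),\qquad G(U)=F(U)-\sigma U,
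\]
and
\[
\mathcal E=d+(|Z|+2^{-\nu})|b-a| .
\]
Let $W(\xi)$, $\xi=x/t$, be the Riemann solution in (S3) with data $V_\pm$, and let $W_0$ be the step from $V_-$ to $V_+$ at $\xi=\sigma$. We shall bound $\|W-W_0\|_{L^1}$ by $C\mathcal E$.

\begin{lem}\label{Lres}
We have $G(V_+)-G(V_-)=O(\mathcal E)$. If $\lambda_k$ is simple, then for $s$ between $a$ and $b$,
\begin{equation}\label{res}
G(\Gamma(s))-G(V_-)=g(s)R_k'(s)+O(\mathcal E).
\end{equation}
\end{lem}

\begin{proof}
If $\lambda_k$ is multiple, then $\sigma=\lambda_k^0$, and $\nabla(G\circ\Gamma)=O(|Z|)$ by \eqref{R}. If $\lambda_k$ is simple, then
\[
(G\circ\Gamma)'=(f_k'-\sigma)R_k'+O(|Z|)=g'R_k'+O(|Z|+2^{-\nu}).
\]
Integrate by parts from $a$ to $s$. Since $g$ has one sign, $|\int_a^sgR_k''|\le Cd$, and \eqref{res} follows. Taking $s=b$ gives the first assertion.
\end{proof}

\begin{lem}\label{Lfan}
The measure $W'$ is carried by $\bigcup_jJ_j$, and $|(I-P_j)W'|\le C\delta|W'|$ on $J_j$.
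\end{lem}

\begin{proof}
By (S1), $W\in BV$, $|W|\le C\delta$, and $(F(W))'=\xi W'$. Write $W'=\mathbf e\,|W'|$ with $|\mathbf e|=1$. The $BV$ chain rule gives $(\hat A-\xi)\mathbf e=0$ at $|W'|$-almost every point, where $\hat A=A+O(\delta)$ is an average of $\nabla F$. Thus $|\xi-\lambda_i^0|\,|P_i\mathbf e|\le C\delta$ for every $i$, and both claims follow.
\end{proof}

\begin{prop}\label{Ploc}
If $\delta$ is small, then $\int_\R|W-W_0|\,d\xi\le C\mathcal E$.
\end{prop}

\begin{proof}
Set
\[
X_j=\int_{J_j}|\xi-\sigma|\,d|W'|,\qquad X=\sum_jX_j,\qquad Y=\mathcal E+\delta X .
\]
By Fubini's theorem, $\|W-W_0\|_{L^1}\le X$. It suffices to prove that $X\le CY$, since the term $C\delta X$ can then be absorbed.

\smallskip
\emph{Step 1. The other families.} Since $(G(W))'=(\xi-\sigma)W'$, Lemma \ref{Lres} gives $\int(\xi-\sigma)\,dW=O(\mathcal E)$. Applying $P_j$ and using Lemma \ref{Lfan}, we find
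\begin{equation}\label{mom}
\int_{J_j}(\xi-\sigma)\,d(P_jW)=O(Y)\qquad\mbox{for every } j.
\end{equation}
On $J_j$, the measure $P_jW'$ has a fixed direction by (S3), and $|P_jW'|\ge\frac12|W'|$. For $j\ne k$, the factor $\xi-\sigma$ has one sign on $J_j$ and is bounded away from zero. Hence
\begin{equation}\label{other}
X_j+|W'|(J_j)\le CY\qquad\mbox{for } j\ne k .
\end{equation}
If $\lambda_k$ is multiple, $W'$ is a point mass on $J_k$. Then \eqref{mom} also gives $X_k\le CY$, and the proof is complete.

\smallskip
\emph{Step 2. Reduction for simple $\lambda_k$.} Write $\rr=\rr_k^0$ and $\lv=\lv_k^0$. Reversing the signs of $s$, $\rr$, and $\lv$ if necessary, we may assume that $a<b$. Then $g\ge0$ and $\lv\cdot\Gamma$ is increasing on $[a,b]$. Let $\mu$ be the restriction of $\lv\cdot W'$ to $J_k$; it has one sign by (S3).

If $\mu\le0$, then $0<\lv\cdot(V_+-V_-)\le\mu(J_k)+CY$ by \eqref{other}. Thus $|\mu|(J_k)\le CY$, and $X_k\le CY$.

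If $\mu\ge0$, set $X^\pm=\int(\xi-\sigma)_\pm\,d\mu\ge0$. Then $X_k\le2(X^++X^-)$, and $X^+-X^-=O(Y)$ by \eqref{mom}. It remains to show that $X^-\le CY$.

\smallskip
\emph{Step 3. Use of the Oleinik condition.} Let $\tilde U=W(\sigma-)$. By $\mu\ge0$ and \eqref{other}, the number $\lv\cdot\tilde U$ lies within $CY$ of $[\lv\cdot V_-,\lv\cdot V_+]$. So there is $s\in[a,b]$ such that $\Delta=\tilde U-\Gamma(s)$ satisfies $|P_k\Delta|\le CY$. By Lemma \ref{Lfan} and \eqref{other},
\[
G(\tilde U)-G(V_-)=\int_{\xi<\sigma}(\xi-\sigma)\,dW=-X^-\rr+O(Y).
\]
Subtract \eqref{res}, and use $R_k'=\rr+O(\delta)$ and $\nabla G=A-\lambda_k^0+O(\delta)$. This gives
\begin{equation}\label{key}
(A-\lambda_k^0)\Delta=-\big(X^-+g(s)\big)\rr+O\big(\delta|\Delta|+\delta g(s)+Y\big).
\end{equation}
The matrix $A-\lambda_k^0$ is invertible on the range of $I-P_k$. Applying $I-P_k$ to \eqref{key}, we therefore obtain $|\Delta|\le C(\delta g(s)+Y)$. Applying $\lv$ then gives
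\[
X^-+g(s)\le C\big(\delta g(s)+Y\big).
\]
Since $g(s)\ge0$ and $\delta$ is small, $X^-\le CY$.
\end{proof}

\section{Proof of Theorem \ref{T1}, Part I: Integrable Data}

\begin{prop}\label{PL1}
If $\bar U\in L^1$ and $TV(\bar U)$ is small, then
\[
\sup_{t\ge0}\|U(t)-U_w(t)\|_{L^1}\le C\,TV(\bar U)\,\|\bar U\|_{L^1}.
\]
\end{prop}

\begin{proof}
With the notation of \S\ref{s22}, define
\[
U_w^\nu=\sum_ku_k^\nu,\qquad V^\nu=\sum_kR_k(u_k^\nu).
\]
Both have total variation $O(\delta)$, so they lie in the domain of $S$, and both are $L^1$-Lipschitz in time. By \eqref{R},
\begin{equation}\label{VU}
\|V^\nu(t)-U_w^\nu(t)\|_{L^1}\le C\sum_k\|u_k^\nu(t)\|_{L^2}^2\le Cm\,TV(\bar U)\qquad\mbox{for all } t\ge0 .
\end{equation}
For all but finitely many $t$, the fronts occupy distinct points. At $x_\alpha(t)$, the jump of $V^\nu$ is of the form considered in \S3, with $Z=\sum_{j\ne k_\alpha}R_j(u_j^\nu(t,x_\alpha))$. By (S3) and Proposition \ref{Ploc}, for small $h$,
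\[
\frac{\|S_hV^\nu(t)-V^\nu(t+h)\|_{L^1}}h\le C\sum_\alpha\Big(d_\alpha+|b_\alpha-a_\alpha|\Big(2^{-\nu}+\sum_{j\ne k_\alpha}|u_j^\nu(t,x_\alpha)|\Big)\Big).
\]
Formula \eqref{err} and Lemma \ref{Lscalar} now yield
\[
\|S_TV^\nu(0)-V^\nu(T)\|_{L^1}\le C\,TV(\bar U)\,(m+2^{-\nu}T).
\]
By \eqref{VU} and (S2), the same bound holds for $S_TU_w^\nu(0)-U_w^\nu(T)$. For fixed $T$, let $\nu\to\infty$ and use (S2) and Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{T1}, Part II: General Data}

Where the data are nearly constant we shall use a cruder bound. Let $U_{lin}(t,x)=\sum_kP_k\bar U(x-\lambda_k^0t)$, and $\mathbf f(U)=\sum_kf_k(P_kU)$. Then $\partial_tU_w+\partial_x\mathbf f(U_w)=0$ and $\mathbf f(U)=AU+O(|U|^2)$.

\begin{lem}\label{Lcrude}
If $\rho=\|\bar U\|_{L^\infty}+TV(\bar U)$ is small, then $|U|+|U_w|\le C\rho$ and
\[
\|U(t)-U_{lin}(t)\|_{L^1}+\|U_w(t)-U_{lin}(t)\|_{L^1}\le C\,t\,\rho\,TV(\bar U).
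\]
\end{lem}

\begin{proof}
By (S1), $U(t)$ has the same limits at infinity as $\bar U$, and so $|U|\le C\rho$. Moreover,
\[
(\partial_t+A\partial_x)(U-U_{lin})=-\partial_x\big(F(U)-AU\big).
\]
At each time, the right side is a measure of mass at most $C\rho\,TV(\bar U)$. Duhamel's formula gives the bound for $U$. For $U_w$, replace $F$ by $\mathbf f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. Localization.} Fix $t>0$. For $i\in\mathbb Z$, let $I_i=(it,(i+1)t)$, and let $\hat I_i$ be $I_i$ enlarged by $\hat\lambda t$ on each side. Put
\[
\tau_i=TV(\bar U;\hat I_i),\qquad m_i=\|\bar U\|_{L^1(\hat I_i)},\qquad \rho_i=\|\bar U\|_{L^\infty(\hat I_i)} .
\]
Then $\rho_i\le\tau_i+m_i/t$. On $I_i$, both $U(t)$ and $U_w(t)$ depend only on the data in $\hat I_i$. We claim that
\[
\|U(t)-U_w(t)\|_{L^1(I_i)}\le C\tau_im_i .
\]
If $\rho_i\le2\tau_i$, apply Proposition \ref{PL1} to $\bar U\one_{\hat I_i}$, whose total variation is at most $5\tau_i$. If $\rho_i>2\tau_i$, then $\rho_i\le2m_i/t$. In this case extend $\bar U|_{\hat I_i}$ by its values at the endpoints. Lemma \ref{Lcrude} gives the bound $Ct\rho_i\tau_i\le C\tau_im_i$, and the claim is proved.

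Since $m_i\le CM(t)$ and the intervals $\hat I_i$ have bounded overlap, summation gives
\begin{equation}\label{TVM}
\|U(t)-U_w(t)\|_{L^1}\le C\,TV(\bar U)\,M(t).
\end{equation}

\emph{Step 2. Averaging.} For $h>0$, let $\bar U_h(x)=\frac1h\int_0^h\bar U(x+y)\,dy$. Averaging does not increase the $L^\infty$-norm, the total variation, or $M(t)$, and
\begin{equation}\label{avg}
\|\bar U-\bar U_h\|_{L^1}\le\omega(h),\qquad TV(\bar U_h)=\frac{\|\bar U(\cdot+h)-\bar U\|_{L^1}}{h}\le\frac{\omega(h)}h .
\end{equation}
Take $h=M(t)$; the case $M(t)=0$ is trivial. By \eqref{TVM}, the error for the data $\bar U_h$ is at most $C\omega(h)$. By (S2) and the $L^1$-contraction for \eqref{Uw}, replacing $\bar U_h$ by $\bar U$ changes $U(t)$ and $U_w(t)$ by at most $C\omega(h)$. This proves the first inequality in \eqref{main}. The second follows from $\omega(h)\le h\,TV(\bar U)$, and \eqref{unif} from $M(t)\le\|\bar U\|_{L^1}$.
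\end{proof}

\section{Proof of Theorem \ref{T2}}

If (B) holds, use the parametrization leading to \eqref{power} for each field with $c_k\ne0$. For the other fields $f_k$ is linear. Then $U_w=U_B^\eps$, and Theorem \ref{T1} applies.

If (B) fails, there is a simple $\lambda_k$ with $c_k=0$ such that, after reversing the sign of $\rr_k^0$ if necessary, $\lambda_k\circ R_k$ is nonconstant on every interval $[0,s]$. Take $U^1=\one_{[0,1]}\rr_k^0$, and work in the frame moving with speed $\lambda_k^0$. Then $U_B^\eps=\eps\one_{[0,1]}\rr_k^0$ and $U_w=u\,\rr_k^0$, where $u$ is the entropy solution with flux $f(s)=f_k(s)-\lambda_k^0s$ and data $u_0=\eps\one_{[0,1]}$. Since $0\le u\le\eps$ and $\int u\,dx=\eps$,
\begin{equation}\label{gap}
\|U_w(t)-U_B^\eps(t)\|_{L^1}=2\eps-2\int_0^1u(t,x)\,dx .
\end{equation}

Let $\eta\ge0$ be convex, with flux $q_\eta$ and $\eta(0)=q_\eta(0)=0$. Test the entropy inequality with $\phi(x)=\min\{x_+,1\}$ and with $1-\phi$. This gives
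\[
\Big|\int_0^T\!\!\int_0^1q_\eta(u)\,dxdt\Big|\le\int\eta(u_0)\,dx\qquad\mbox{for all } T.
\]
As $f(0)=f'(0)=0$, the function $f$ is the difference of two such entropies, namely $f+Ks^2$ and $Ks^2$ with $K$ large. The entropy flux of $f$ is $q(s)=\int_0^s(f')^2$, which is nondecreasing and positive for $s>0$. Hence $\int_0^\infty\!\int_0^1q(u)\,dxdt<\infty$, and so $\int_0^1u(t_i,x)\,dx\to0$ along some sequence of times. By \eqref{gap} and \eqref{unif},
\[
\sup_t\|U(t)-U_B^\eps(t)\|_{L^1}\ge2\eps-C\eps^2\ge\eps\qquad\mbox{for small } \eps. \qquad\qed
\]

\section{Proof of Theorem \ref{T3}}

We now reverse the roles of the two problems, and show that each Riemann invariant of $U$ almost satisfies Kruzhkov's inequalities. Choose Riemann invariants $(w,z)$ near $0$ such that $R_1(s)$ and $R_2(s)$ have coordinates $(s,0)$ and $(0,s)$. Then
\begin{equation}\label{wz}
w=\lv_1^0\cdot U+O(|U|^2),\qquad z=\lv_2^0\cdot U+O(|U|^2),\qquad \lambda_1(w,0)=f_1'(w).
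\end{equation}
Entropy pairs are the solutions of $q_w=\lambda_1\eta_w$, $q_z=\lambda_2\eta_z$. The compatibility condition is
\begin{equation}\label{gour}
(\lambda_2-\lambda_1)\eta_{wz}=(\lambda_1)_z\,\eta_w-(\lambda_2)_w\,\eta_z .
\end{equation}
On a fixed small square, the Goursat problem for this linear equation has a unique smooth solution, which depends smoothly on parameters.

Let $E$ solve \eqref{gour} with $E(w,0)=w^2$ and $E(0,z)=z^2$. Then $\nabla E(0)=0$ and $E_{wz}(0)=0$. Hence $E$ is uniformly convex in $U$ near $0$ and comparable to $|U|^2$, and its flux, normalized to vanish at $0$, is $O(E)$. By \eqref{ent}, $\mathcal L_E(\phi)=\int\phi\,d\mm$ for a nonnegative measure $\mm$ on $[0,\infty)\times\R$. Testing with cutoffs of large backward cones gives
\begin{equation}\label{mass}
\|\mm\|+\|U(t)\|_{L^2}^2\le C\|\bar U\|_{L^2}^2\le C\|\bar U\|_{L^1}\qquad\mbox{for a.e. } t,
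\end{equation}
where $\|\mm\|$ denotes the total mass.

\begin{lem}\label{Lkr}
For $|\xi|\le C\delta$ there are Lipschitz functions
\[
\eta_\xi=|w-\xi|\,(1+z\theta),\qquad q_\xi=\sgn(w-\xi)\big(f_1(w)-f_1(\xi)\big)+|w-\xi|\,z\psi,
\]
with $\theta,\psi$ smooth in $(\xi,w,z)$, such that
\begin{equation}\label{kr}
\mathcal L_{\eta_\xi}(\phi)\ge-C\int\phi\,d\mm\qquad\mbox{for all test functions } \phi\ge0 .
\end{equation}
The same holds with the two families interchanged.
\end{lem}

\begin{proof}
Let $\Theta$ solve \eqref{gour} with $\Theta=0$ on $\{w=\xi\}$ and $\Theta=w-\xi$ on $\{z=0\}$. Let $\Psi$ be its flux, normalized by $\Psi(\xi,0)=0$. Then $\Psi=0$ on $\{w=\xi\}$, and $\Psi=f_1(w)-f_1(\xi)$ on $\{z=0\}$. Both $\Theta-(w-\xi)$ and $\Psi-(f_1(w)-f_1(\xi))$ vanish on the two lines, so they are smoothly divisible by $(w-\xi)z$. Thus $(\eta_\xi,q_\xi)=\sgn(w-\xi)(\Theta,\Psi)$ is a Lipschitz entropy pair of the stated form.

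On $B_\delta$ we have $|z\theta|\le\frac12$, so $\eta_\xi=|\Theta|$. For a large $K$ independent of $\xi$, both functions $KE\pm\Theta$ are convex in $U$. Hence so is their maximum $KE+\eta_\xi$. Mollifying in $\xi$ produces smooth entropy pairs with the same convexity property, which converge uniformly to $(\eta_\xi,q_\xi)$. Applying \eqref{ent} to them and passing to the limit proves \eqref{kr}.
\end{proof}

Let $(\tilde\eta,\tilde q)$ be the pair of the second family with $\xi=0$, and let $\hat c=\frac12(\lambda_1^0+\lambda_2^0)$. Then
\begin{equation}\label{tilde}
\tfrac12|z|\le\tilde\eta\le2|z|,\qquad |\tilde q|\le C|z|,\qquad \tilde q-\hat c\,\tilde\eta\ge c|z| .
\end{equation}
Use \eqref{kr} for $\eta_0$ and $\tilde\eta$ with cutoffs of cones. Together with \eqref{mass}, this gives $\|U(t)\|_{L^1}\le C\|\bar U\|_{L^1}$ for a.e. $t$. Test functions therefore need not have compact support in $x$, and the integrals below converge absolutely.

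\begin{prop}\label{Pkuz}
Let $v$ be the entropy solution of $\partial_tv+\partial_xf_1(v)=0$ with data $v_0\in BV\cap L^1$, $|v_0|\le C\delta$. Then, for a.e. $t$,
\[
\|w(U(t))-v(t)\|_{L^1}\le C\Big(\|w(\bar U)-v_0\|_{L^1}+\|\bar U\|_{L^2}^2+TV(v_0)\|\bar U\|_{L^1}\Big).
\]
\end{prop}

\begin{proof}
Let $\varrho_h\ge0$ be a smooth kernel of unit mass supported in $(0,h)\times(-h,h)$. Let $\chi(t)\ge0$ be smooth, nonincreasing, and compactly supported in $[0,\infty)$, with $\chi(0)=1$. Put
\[
\Lambda(t,x)=\int\varrho_h(s-t,y-x)\,d|\partial_yv|(s,y).
\]

\emph{Step 1. Transversality.} Define
\[
\Phi(t,x)=\int_x^\infty\Lambda(t,x')\,dx'=\iint\varrho_h(s,y)\,TV\big(v(t+s);(x+y,\infty)\big)\,dsdy .
\]
Then $0\le\Phi\le TV(v_0)$ and $\partial_x\Phi=-\Lambda$. Since $f_1'<\hat c$, the variation of $v(s)$ on $(y+\hat cs,\infty)$ is nonincreasing in $s$. Hence $\partial_t\Phi+\hat c\,\partial_x\Phi\le0$, and by \eqref{tilde},
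\[
\tilde\eta\,\partial_t\Phi+\tilde q\,\partial_x\Phi\le(\tilde q-\hat c\,\tilde\eta)\partial_x\Phi\le-c|z|\Lambda .
\]
Test \eqref{kr} for $\tilde\eta$ with $\chi\Phi$, and use $\chi'\le0$ and \eqref{mass}. We obtain
\begin{equation}\label{trans}
\iint\chi\,|z|\,\Lambda\,dxdt\le C\,TV(v_0)\big(\|\bar U\|_{L^1}+\|\mm\|\big)\le C\,TV(v_0)\|\bar U\|_{L^1}.
\end{equation}

\emph{Step 2. Doubling of variables.} In \eqref{kr}, take $\xi=v(s,y)$ and $\phi(t,x)=\chi(t)\varrho_h(s-t,y-x)$, and integrate over $s>0$, $y\in\R$. This gives
\begin{multline}\label{dbl}
-\iiiint\chi'(t)\,\eta_{v(s,y)}(U(t,x))\,\varrho_h(s-t,y-x)\\
\le\iiint\eta_{v(s,y)}(\bar U(x))\,\varrho_h(s,y-x)+C\|\mm\|-\iint\chi(t)\,\mathcal K(t,x)\,dxdt,
\end{multline}
where, with $U=U(t,x)$ frozen,
\[
\mathcal K(t,x)=\iint\big(\eta_{v(s,y)}(U)\,\partial_s+q_{v(s,y)}(U)\,\partial_y\big)\varrho_h(s-t,y-x)\,dsdy .
\]
Insert the formulas of Lemma \ref{Lkr}. The terms $|w-v|$ and $\sgn(w-v)(f_1(w)-f_1(v))$ together give a nonnegative contribution, by Kruzhkov's inequality for $v$. The remaining terms $|w-v|z\theta$ and $|w-v|z\psi$ are Lipschitz functions of $v$ with constant $C|z|$. We integrate them by parts and use $|\partial_sv|\le C|\partial_yv|$, which follows from the equation. Thus $\mathcal K\ge-C|z|\Lambda$.

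By \eqref{trans}, the last term in \eqref{dbl} is at most $C\,TV(v_0)\|\bar U\|_{L^1}$, uniformly in $h$ and $\chi$. Let $h\to0$, and then let $\chi$ tend to the indicator of $[0,t]$. Since $\frac12|w-\xi|\le\eta_\xi\le2|w-\xi|$, the result follows from \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $m=\|\bar U\|_{L^1}>0$, and let $\bar U_m$ be the average in \eqref{avg} with $h=m$. Then $m\,TV(\bar U_m)\le\omega(m)$, and
\[
\|\bar U\|_{L^2}^2\le m\|\bar U_m\|_{L^\infty}+\delta\|\bar U-\bar U_m\|_{L^1}\le2\omega(m).
\]
Apply Proposition \ref{Pkuz} with $v_0=\lv_1^0\cdot\bar U_m$. By \eqref{wz} and \eqref{avg}, the right side there is at most $C\omega(m)$. Moreover, $\|v(t)-u_1(t)\|_{L^1}\le\omega(m)$ by contraction, and $\|w(U(t))-\lv_1^0\cdot U(t)\|_{L^1}\le C\omega(m)$ by \eqref{wz} and \eqref{mass}. Hence $\|\lv_1^0\cdot U(t)-u_1(t)\|_{L^1}\le C\omega(m)$. The second component is treated symmetrically.
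\end{proof}

\section{Proof of Theorem \ref{T4}}

\subsection{The order $\eps^2$}
The Hessian of $\mathbf f$ has only diagonal blocks. By assumption, the quadratic map
\[
\mathcal Q(V)=\tfrac12\big(\nabla^2F(0)-\nabla^2\mathbf f(0)\big)(V,V)
\]
is therefore not zero. Choose $V$ with $\mathcal Q(V)\ne0$, and let $U^1=\varphi V$ with $0\ne\varphi\in C_c^\infty$. We have
\[
(\partial_t+A\partial_x)(U-U_w)=-\partial_x\big[(F(U)-AU)-(\mathbf f(U_w)-AU_w)\big].
\]
By Lemma \ref{Lcrude}, $U/\eps$ and $U_w/\eps$ are bounded and converge in $L^1((0,1)\times\R)$ to the linear solution $U^1_{lin}$ with data $U^1$. Suppose that $\sup_{t\le1}e(t)=o(\eps^2)$ along a sequence. Dividing the equation by $\eps^2$ and passing to the limit gives $\partial_x\mathcal Q(U^1_{lin})=0$ for $0<t<1$. Letting $t\to0$ yields $(\varphi^2)'\mathcal Q(V)=0$, a contradiction. This proves (i).

\subsection{The modulus and the growth in time}
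Write $\bar U=(u_0,v_0)$. In both cases of (ii), $0\le u_0\le\frac12$ is supported in $(-\infty,0]$ and $v_0$ in $[0,1]$. We have $u=u_0(x-t)$ and $U_w=(u_0(x-t),v_0(x))$. Put
\[
D(r)=\int_{-r}^0\frac{u_0}{1-u_0}\,dy,\qquad X(t,x)=x-D(t-x).
\]
Then $\partial_xX=1/(1-u)$ and $\partial_tX+u\,\partial_xX=0$. If $v$ is a bounded weak solution, its Lipschitz potential $\phi$, with $\partial_x\phi=v$ and $\partial_t\phi=-uv$, is independent of $t$ in the bi-Lipschitz coordinates $(t,X)$. Hence the unique bounded weak solution is
\[
v(t,x)=\frac{v_0\big(x-D(t-x)\big)}{1-u_0(x-t)} .
\]
It is a limit of smooth solutions, and so it is an entropy solution.

If $u_0=\eps\one_{[-1,0]}$, then $v(t,x)=v_0(x-\frac\eps{1-\eps})$ for large $t$, which is the first assertion. Now let $u_0=\eps a$. For $0<x<D(t/2)$ we have $x<t/2$, and thus $D(t-x)>x$ and $v(t,x)=0$. Therefore $e(t)\ge\eps\min\{1,D(t/2)\}$. As $a$ is monotone, $D(t/2)\ge\frac\eps2\int_{-t}^0a\,dx$. This proves (ii).

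\subsection{Failure without bounded variation for three equations}
Consider, near $U=(\tau,u,s)=0$,
\[
\partial_t\tau+\partial_xu=0,\qquad \partial_tu+\partial_xp=0,\qquad \partial_ts=0,\qquad p=\frac{\tau}{1+s}.
\]
The eigenvalues are $0$ and $\pm(1+s)^{-1/2}$, and $\frac12(u^2+\tau p+s^2)$ is a uniformly convex entropy. For a given smooth $s(x)$, the equations for $(p,u)$ are linear, have global smooth solutions, and conserve the energy $\int((1+s)|p|^2+|u|^2)\,dx$. We may use complex solutions. With $y_\pm=p\pm u$, the equations read
\begin{equation}\label{ypm}
(\partial_t\pm\partial_x)y_\pm=-\frac s2\,\partial_t(y_++y_-).
\end{equation}

Fix a nonzero solution $B=(B_+,B_-)$ of $(\partial_t\pm\partial_x)B_\pm=iB_\mp$ with data in $C_c^\infty$. Its $L^2$-norm is conserved. The dispersion relation is $\pm\sqrt{1+k^2}$, so $\|B(t)\|_{L^\infty}\to0$ by stationary phase. Hence $\|B(t)\|_{L^1}\ge\|B(t)\|_{L^2}^2/\|B(t)\|_{L^\infty}\to\infty$. Given $K'$, fix $T$ with $\|B(T)\|_{L^1}\ge K'$. Choose $\chi\in C_c^\infty$ equal to $1$ near the support of $B(t)$ for all $t\le T$, and set
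\[
s=4\kappa\,\chi(x)\cos(2x/\kappa),\qquad 0<\kappa\ll1 .
\]

Insert $y_\pm=B_\pm e^{i(\pm x-t)/\kappa}$ in \eqref{ypm}. The terms with phase $(\pm x-t)/\kappa$ in the $\pm$ equation cancel to leading order, by the equation for $B$. Up to $O(\kappa)$, the remaining terms have the form $\beta(t,x)e^{i(jx-t)/\kappa}$, with $\beta$ smooth and $\pm j-1\ne0$. Each is removed, up to $O(\kappa)$, by adding to $y_\pm$ a constant multiple of $\kappa\beta e^{i(jx-t)/\kappa}$. By the energy estimate and finite propagation speed, the exact solution with data $B_\pm(0,x)e^{\pm ix/\kappa}$ satisfies
\[
\big\|y_\pm(T)-B_\pm(T)e^{i(\pm x-T)/\kappa}\big\|_{L^1}=O(\kappa).
\]

Take the real or the imaginary part of this solution, whichever is larger in $L^1$ at time $T$, and multiply it by $\kappa^{3/4}$. Since $\|s\|_{L^1}=O(\kappa)$, for small $\kappa$ we obtain a real solution $U$ with
\[
\|\bar U\|_{L^1}\le C\kappa^{3/4},\qquad \|U(T)\|_{L^1}\ge cK'\kappa^{3/4},
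\]
where $c$ and $C$ do not depend on $K'$. Conservation of the energies of $(p,u)$ and of $\partial_t(p,u)$ gives, for all times,
\[
\|(p,u)\|_{L^2}\le C\kappa^{3/4},\qquad \|\partial_x(p,u)\|_{L^2}\le C\kappa^{-1/4}.
\]
Thus $|U|\le C\kappa^{1/4}\le\delta$ for small $\kappa$. Finally, $\|U_w(T)\|_{L^1}\le C\|\bar U\|_{L^1}$, so $e(T)\ge K\|\bar U\|_{L^1}$ when $K'$ is large. This proves (iii). \qed

\end{document}
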